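\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\vol}{vol}
\newcommand{\lL}{\mathtt{L}}
\newcommand{\lS}{\mathtt{S}}
\newcommand{\lR}{\mathtt{R}}

\title{Enumerating the permutations produced by\\ $k$ passes through a pop-stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pass through a pop-stack reverses the maximal decreasing factors of a
permutation. Claesson and Guðmundsson proved that the permutations sorted by
$k$ passes have a rational generating function. We count the permutations that
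$k$ passes can produce. For $k=1$ these are the pop-stacked permutations, and
we find their exponential generating function in closed form. It is an
elementary function with infinitely many poles. This proves the conjectures of
Claesson, Guðmundsson and Pantone that it is not D-finite, and on the
asymptotics of its coefficients. For every $k$ we show that the number of
outputs of length $n$ is asymptotic to $C_k\mu_k^n\,n!$, and that the constants
$\mu_k$ decrease to $(1+2\sqrt2)/7$.

\medskip\noindent
\emph{Keywords:} enumeration, generating function, pop-stack, permutation,
D-finite, asymptotics
\end{abstract}

\section{Introduction}

The study of sorting devices in enumerative combinatorics goes back to Knuth's
analysis of a single stack~\cite{knuth}. A device that does not sort every
input can be used repeatedly, and two counting problems then arise. How many
permutations are sorted by $k$ passes, and how many can come out after $k$
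passes? For the ordinary stack, West~\cite{west} initiated the first problem
and Bousquet-Mélou~\cite{bm} the second.

The pop-stack of Avis and Newborn~\cite{an} releases its entire contents
whenever it is popped. A pass through it is the map $P$ that reverses every
maximal decreasing factor. Ungar~\cite{ungar} proved that $n-1$ passes sort
every permutation of length $n$. On the first problem, Pudwell and
Smith~\cite{ps} settled the case $k=2$. Claesson and Guðmundsson~\cite{cg} then
proved that the generating function is rational for every $k$, and Elder and
Goh~\cite{eg} described the sortable permutations by patterns.

The second problem has remained open even for $k=1$. Let $p_{k,n}$ be the
number of permutations of length $n$ in the image of $P^k$. For $k=1$ these
permutations are called \emph{pop-stacked}, and the sequence begins
$1,1,3,11,49,263,1653$. Asinowski, Banderier, Billey, Hackl and
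Linusson~\cite{abbhl} characterized them. Asinowski, Banderier and
Hackl~\cite{abh} gave a functional equation and the lower bound
$(1/2+o(1))^n n!$, and left open a closed formula for the count by runs.
Claesson, Guðmundsson and Pantone~\cite{cgp} computed $1000$ terms on a
computer cluster. From these they conjectured that the exponential generating
function has infinitely many singularities, and so is not D-finite. They also
conjectured that $p_{1,n}\sim C\mu^n n!$, with numerical estimates of $C$ and
$\mu$. Defant and Williams~\cite{dw} extended the counting problem to other
lattices than the weak order. We know of no earlier enumeration for any fixed
$k\geq2$.

In this paper we solve the case $k=1$ exactly and every case asymptotically. We
prove that
\[
  \sum_{n\geq1}p_{1,n}\frac{z^n}{n!}
  =\frac{4e^{-z/2}}{1-\bigl(e^{z/2}-\frac12\bigr)\dfrac{\tan(\omega z/2)}{\omega}}
   -\bigl(1+e^{-z/2}\bigr)^2,
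  \qquad \omega=\sqrt{e^z-\tfrac14},
\]
and we refine this formula by the number of runs (Theorem~\ref{thm:closed}).
Both conjectures follow (Corollaries~\ref{cor:poles} and~\ref{cor:constants}).
For every $k$ we prove that $p_{k,n}\sim C_k\mu_k^n\,n!$ with an exponentially
small relative error (Theorem~\ref{thm:asym}). Finally, we prove that
\[
  \lim_{k\to\infty}\mu_k=\frac{1+2\sqrt2}{7}=0.5469\ldots
\]
(Theorem~\ref{thm:limit}). Thus the exponential factor stays bounded away from
zero however many passes are made, and we identify the permutations that
account for the limit.

We treat permutations as regions of a cube, as Ehrenborg, Kitaev and
Perry~\cite{ekp} did for consecutive patterns. The proof for general $k$ adapts
two other classical tools: synchronizing words from symbolic
dynamics~\cite{lm}, and the insertion argument of Kesten's pattern
theorem~\cite{kesten}.

\section{Traces and runs}

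We let $P$ act on all finite sequences of distinct real numbers. A
\emph{factor} consists of consecutive entries. The \emph{blocks} of a sequence
are its maximal decreasing factors, and its \emph{runs} are its maximal
increasing factors. The \emph{span} of a run is the closed interval from its
first entry to its last. With bars between blocks, two passes look like this:
\[
  52\,|\,641\,|\,3\ \longmapsto\ 2\,|\,51\,|\,4\,|\,63\ \longmapsto\ 215436 .
\]

\begin{definition}
A \emph{trace} of order $k$ is a list of sequences $x^0,\dots,x^k$, its
\emph{rows}, with $x^{s+1}=P(x^s)$. Its \emph{plan} records the positions of
the blocks in rows $0,\dots,k-1$. A sequence is \emph{$k$-pop-stacked} if it is
the last row of a trace of order $k$.
\end{definition}

These are the traces and sorting plans of~\cite{cg}, except that the last row
need not be increasing. Since $P$ depends only on relative order, the
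$k$-pop-stacked sequences in $(0,1)^n$ form a set of volume
\[
  v_{k,n}=p_{k,n}/n! .
\]
Put $\mu_k=\limsup_{n}v_{k,n}^{1/n}$. The images of the powers of $P$ are
nested, so $1\geq\mu_1\geq\mu_2\geq\cdots$.

We ignore the null set of sequences with a repeated entry. Several of our maps,
including $P$, divide their domain into finitely many measurable pieces and
permute the coordinates on each. Such a map does not increase volume. If it is
at most $M$-to-one, then it reduces volume by a factor of at most $M$.

Part (b) of the next lemma is from~\cite{abbhl,abh}, and part (c) appears
in~\cite{cg}.

\begin{lemma}\label{lem:basic}
\textup{(a)} The sequences $y$ with $P(y)=x$ are obtained as follows. Cut $x$
into increasing pieces such that $\min B<\max B'$ whenever the piece $B$ is
immediately followed by $B'$, and reverse each piece. The reversed pieces are
the blocks of $y$.

\textup{(b)} A sequence is pop-stacked if and only if the spans of any two
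consecutive runs intersect.

\textup{(c)} The blocks of a pop-stacked sequence have size at most $3$.
\end{lemma}

\begin{proof}
The inequality in (a) says precisely that there is an ascent between the two
reversed pieces. For (b), consecutive runs $I,I'$ always have $\max I>\min I'$,
so their spans intersect if and only if $\min I<\max I'$. Every piece in (a)
lies within a run, so this condition is necessary. Taking the runs as pieces
shows that it is sufficient. For (c), two consecutive interior entries of a
block would be runs with disjoint spans.
\end{proof}

Call a sequence \emph{tame} if its blocks have size at most $3$. All rows of a
trace after the first are tame. If $x$ is tame, then $P$ moves each entry by at
most $2$ places, and the $i$th entry of $P(x)$ is determined by those of
$x_{i-2},\dots,x_{i+2}$ that exist. Hence $P^s$ moves entries by at most $2s$
places, and the $i$th entry of $P^s(x)$ is determined by
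$x_{i-2s},\dots,x_{i+2s}$. We refer to this as \emph{locality}. It also holds
for doubly infinite tame sequences.

\subsection{1-pop-stacked permutations}

Let
\[
  F(z,t)=\sum_\pi t^{\operatorname{runs}(\pi)}\frac{z^{|\pi|}}{|\pi|!},
\]
where the sum is over nonempty pop-stacked permutations. There are only two
ways for one interval to miss another: it lies entirely below or entirely
above. This observation reduces the enumeration to a differential equation.

\begin{theorem}\label{thm:closed}
Put
\[
  q=e^{z/2},\quad \alpha=tq-t+\tfrac12,\quad \beta=tq+t-\tfrac12,\quad
  \omega=\sqrt{\alpha\beta},\quad T=\alpha\,\frac{\tan(\omega z/2)}{\omega}.
\]
Then
\[
  F(z,t)=\frac{t}{1-t+tq^2}\left(\frac{4q}{1-T}-(1+q)^2\right).
\]
\end{theorem}

The quotient $\tan(\omega z/2)/\omega$ is even in $\omega$, so the choice of
square root does not matter.

\begin{proof}
It suffices to prove the identity for real $z,t\in(0,1)$. Consider sequences
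with entries in $(0,z)$, with Lebesgue measure in each dimension. Those with a
given pattern of length $n$ have measure $z^n/n!$. So $F$ is the total measure
of the nonempty pop-stacked sequences, weighted by $t$ for each run.

Let $\nu$ be the measure that the nonempty increasing sequences induce on their
spans. It equals $da$ on the one-point intervals $[a,a]$. On the intervals
$[a,b]$ with $a<b$ it equals
\[
  \sum_{j\geq0}\frac{(b-a)^j}{j!}\,da\,db=e^{b-a}\,da\,db .
\]
For an interval $I_0$, define
\[
  f(I_0)=1+\sum_{m\geq1}t^m\,\nu^{m}
  \bigl\{(I_1,\dots,I_m): I_{j-1}\cap I_j\neq\emptyset
  \text{ for }1\leq j\leq m\bigr\}.
\]
If the spans of two increasing sequences intersect, then their concatenation
has a descent at the junction. So Lemma~\ref{lem:basic}(b) gives
$f\leq1+F\leq1/(1-z)$ and
\[
  F=t\int f\,d\nu,\qquad f(I)=1+t\int_{J\cap I\neq\emptyset}f(J)\,d\nu(J).
\]
Set
\[
  A(x)=t\int_{J\subset(0,x)}f(J)\,d\nu(J),\qquad
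  B(x)=t\int_{J\subset(x,z)}f(J)\,d\nu(J).
\]
These functions are continuous on $[0,z]$. Reflection of $(0,z)$ shows that
$B(x)=A(z-x)$. Subtracting the intervals that miss $[a,b]$, we get
\begin{equation}\label{eq:split}
  f([a,b])=1+F-A(a)-B(b).
\end{equation}

Classifying intervals by their upper endpoint gives $A'(x)=t\,u(x)$, where
\begin{align*}
  u(x)&=f([x,x])+\int_0^x e^{x-a}f([a,x])\,da\\
      &=1+F-A(x)+\int_0^x e^{x-a}\bigl(1+F-A(a)\bigr)\,da-e^xB(x).
\end{align*}
The second line uses~\eqref{eq:split}. It shows that $u$ is continuous, and
hence that $A$, $B$ and $u$ are continuously differentiable. Differentiating it
gives $u'=u-A'-e^xB'$. Since $A(0)=0$ and $B(0)=A(z)=F$, we arrive at
\begin{equation}\label{eq:ode}
  u'(x)=(1-t)\,u(x)+t\,e^x\,u(z-x),\qquad u(0)=1,\qquad F=t\int_0^z u .
\end{equation}

The substitution $u(x)=e^{x/2}\,y(x-z/2)$ makes the coefficients constant:
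\[
  y'(s)=(\tfrac12-t)\,y(s)+tq\,y(-s).
\]
The even and odd parts of $y$ therefore satisfy $y_+'=-\beta y_-$ and
$y_-'=\alpha y_+$, with $y_-(0)=0$. Thus
\[
  y(s)=y(0)\Bigl(\cos\omega s+\alpha\,\frac{\sin\omega s}{\omega}\Bigr).
\]
Now $y(-z/2)=u(0)=1$, and so
\begin{equation}\label{eq:uz}
  u(z)=q\,y(z/2)=q\,\frac{1+T}{1-T}.
\end{equation}

It remains to integrate $u$. Let $U_0=\int_0^z u(x)\,dx$ and
$U_1=\int_0^z e^{-x}u(x)\,dx$. Integrate the differential equation
in~\eqref{eq:ode}, first as it stands and then after multiplication by
$e^{-x}$. This gives
\[
  u(z)-1=(1-t)U_0+tq^2U_1,\qquad q^{-2}u(z)-1=tU_0-tU_1 .
\]
Eliminating $U_1$ leaves $(1-t+tq^2)U_0=2u(z)-1-q^2$. The theorem now follows
from~\eqref{eq:uz} and $F=tU_0$.
\end{proof}

Setting $t=1$ gives the formula in the introduction. A power series is
\emph{D-finite} if it satisfies a nontrivial linear differential equation with
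polynomial coefficients, and \emph{differentially algebraic} if it satisfies a
nontrivial polynomial differential equation.

\begin{corollary}\label{cor:poles}
Let $G(z)=1+\sum_{n\geq1}p_{1,n}z^n/n!$.

\textup{(a)} The function $G$ is meromorphic in the complex plane. Its positive
real poles are $\rho_0<\rho_1<\cdots$, where $\rho_j$ is the unique positive
solution of
\[
  z\sqrt{e^z-\tfrac14}=\arccos\bigl(-\tfrac12e^{-z/2}\bigr)+2\pi j .
\]
Neither $G$ nor the ordinary generating function of $p_{1,n}$ is D-finite.

\textup{(b)} The function $G$ is differentially algebraic. It satisfies
\begin{equation}\label{eq:riccati}
  (8e^z-2)\,G'=(z+2)\bigl(e^{2z}G^2+4e^z-1\bigr)-(4e^z-2)\,G .
\end{equation}
\end{corollary}

\begin{proof}
For $t=1$ we have $\alpha=q-\frac12$ and $\beta=q+\frac12$. The function $T$ is
meromorphic, and the poles of $G$ are the solutions of $T=1$. For $z>0$ this
equation says that $\omega z/2\equiv\theta\pmod\pi$, where
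$\theta=\arctan(\omega/\alpha)$. Moreover
\[
  \cos2\theta=\frac{\alpha-\beta}{\alpha+\beta}=-\frac1{2q},
\]
which gives the equation in (a). Its left side increases from $0$ to $\infty$,
and its right side is positive and decreasing. So there is exactly one solution
for each $j\geq0$, and none for $j<0$.

A D-finite function has finitely many singularities. An ordinary generating
function is D-finite if and only if the corresponding exponential one is
(see~\cite[Appendix~B.4]{fs} for both facts). This proves (a).

For (b), differentiating $T$ gives
\[
  (4q^2-1)\,T'=qT+\Bigl(\frac{(z+2)q^2}{2}-\frac14\Bigr)
  \bigl(2q-1+(2q+1)T^2\bigr).
\]
By Theorem~\ref{thm:closed} we have $T=(q^2G+1-2q)/(q^2G+1+2q)$, and
substituting this yields~\eqref{eq:riccati}. Thus $G$, $G'$ and $G''$ lie in
$\mathbb Q(z,e^z,G)$. This field has transcendence degree at most $2$ over
$\mathbb Q(z)$, so the three functions are algebraically dependent over
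$\mathbb Q(z)$.
\end{proof}

Extracting coefficients from~\eqref{eq:riccati} gives a recurrence, and it
reproduces the values $1,1,3,11,49,263,1653$.

\subsection{Streams}

We next describe a large family of sequences on which $P$ loses almost no
information. It gives a lower bound for all $k$ at once. From now on, let
\[
  \lambda=\frac{1}{2\sqrt2-1}=\frac{1+2\sqrt2}{7}.
\]

\begin{definition}
A word over $\{\lL,\lS,\lR\}$ is \emph{admissible} if it has no factor $\lS\lS$
and if deleting every $\lS$ leaves a word in which $\lL$ and $\lR$ alternate. A
sequence is a \emph{stream} if its entries can be labelled by an admissible
word so that every $\lR$-entry exceeds all entries with other labels, and every
$\lS$-entry exceeds every $\lL$-entry.
\end{definition}

Streams are tame. In a doubly infinite stream the blocks are labelled $\lR\lL$,
$\lR\lS\lL$ or $\lS$. A pass therefore moves the $\lR$-entries right and the
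$\lL$-entries left, and leaves the $\lS$-entries still:
\[
  \cdots\,\lR\lL\,|\,\lR\lS\lL\,|\,\lS\,|\,\lR\lL\,\cdots
  \ \longmapsto\
  \cdots\,\lL\lR\ \ \lL\lS\lR\ \ \lS\ \ \lL\lR\,\cdots .
\]
The result is again a stream, and its runs are the reversed blocks. So on such
sequences $P$ is undone by reversing the runs. The runs have size at most $3$,
so this inverse is local in the same sense as $P$.

\begin{proposition}\label{prop:lower}
For all $k,n\geq1$ we have $v_{k,n}\geq\lambda^n/(\sqrt2\,(8k)!)$. In
particular, $\mu_k\geq\lambda$.
\end{proposition}

\begin{proof}
Let $a=\lambda/\sqrt2$ and $\delta=1-2a=(\sqrt2-1)\lambda$. Label the numbers
in $(0,a)$, $(a,1-a)$ and $(1-a,1)$ by $\lL$, $\lS$ and $\lR$, respectively.
Let $\mathcal S_n$ consist of the sequences in $(0,1)^n$ whose word is
admissible and begins with $\lR$. Such a word is obtained from an alternating
word by optionally placing an $\lS$ after each letter. Hence
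$e_n=\vol\mathcal S_n$ satisfies
\[
  e_0=1,\qquad e_1=a,\qquad e_n=a\,e_{n-1}+a\delta\,e_{n-2}.
\]
Since $\lambda^2=a\lambda+a\delta$, induction gives $e_n\geq\lambda^n/\sqrt2$.

Extend $x\in\mathcal S_n$ to a doubly infinite stream $\tilde x$. By locality,
$P^k(x)$ and $P^k(\tilde x)$ agree in positions $2k+1,\dots,n-2k$. Applying the
local inverse $k$ times, we recover $x_i$ from $P^k(x)$ for $4k<i\leq n-4k$.
The remaining entries can be arranged in at most $(8k)!$ ways. So $P^k$ is at
most $(8k)!$-to-one on $\mathcal S_n$.
\end{proof}

Without the letter $\lS$ the same construction gives the constant $1/2$
of~\cite{abh}.

\section{Forced segments}

Fix $k\geq1$ throughout this section and the next. A $k$-pop-stacked sequence
may have many traces, and for $k\geq2$ we have no analogue of
Lemma~\ref{lem:basic}(b). We get around this by finding factors above which the
plan is forced, and by showing that they are common. We begin by choosing two
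constants.

\begin{lemma}\label{lem:good}
There are $c>0$ and $\eta\in(0,\frac12)$ with the following property. Call a
descent \emph{good} if both its entries lie in $[\eta,1-\eta]$. For large $n$,
the sequences in $(0,1)^n$ with fewer than $cn$ good descents have volume at
most $4^{-n}$.
\end{lemma}

\begin{proof}
Take $\lfloor n/m\rfloor$ disjoint factors of length $m$, and put $c=1/(7m)$.
If $n$ is large and there are fewer than $3cn$ descents, then at least half of
these factors are increasing. This event has volume at most
$2^{n/m}(m!)^{-\lfloor n/m\rfloor/2}$. For a sufficiently large fixed $m$, this
is below $5^{-n}$ for all large $n$.

The sequences with more than $cn$ entries outside $[\eta,1-\eta]$ have volume
at most $2^n(2\eta)^{cn}$, which is below $5^{-n}$ if $\eta$ is small. An entry
belongs to at most two descents. So a sequence outside both events has at least
$cn$ good descents.
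\end{proof}

Call the numbers in $(0,\eta)$ \emph{low} and those in $(1-\eta,1)$
\emph{high}. Fix disjoint open intervals $J_1,\dots,J_{8k}$ of low numbers,
each lying below the previous one.

\begin{definition}
A \emph{marker} is a sequence $l_1r_1l_2r_2\cdots l_{8k}r_{8k}$ in which
$l_j\in J_j$ and $r_j$ is high for every $j$. Its \emph{midpoint} is the gap
after $r_{4k}$. The markers of a sequence are its factors of this form.
\end{definition}

Two markers of a sequence cannot overlap. Indeed, an odd shift would require an
entry to be both low and high, and an even shift would put an entry in two of
the intervals $J_j$. Note also that the left half of one marker followed by the
right half of another is a marker.

\begin{lemma}\label{lem:force}
Suppose that $P(y)$ has a factor $l_1r_1\cdots l_gr_g$, where the $r_j$ are
high, the $l_j$ are low, and $l_1>\dots>l_g$. Then $r_jl_j$ is a block of $y$
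for $3\leq j\leq g-1$, and it occupies the same two positions as $l_jr_j$ does
in $P(y)$.
\end{lemma}

\begin{proof}
Cut $P(y)$ into pieces as in Lemma~\ref{lem:basic}(a). For $3\leq j\leq g-1$,
both $l_{j-1}r_{j-1}$ and $l_jr_j$ are runs. If $l_jr_j$ is not a piece, then
$l_j$ is a piece by itself. The preceding piece lies in $l_{j-1}r_{j-1}$, so
its minimum is at least $l_{j-1}>l_j$. This contradicts
Lemma~\ref{lem:basic}(a).
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $x=x_-x_+$ and $y=y_-y_+$ be $k$-pop-stacked sequences, each cut at the
midpoint of a marker. If the entries of $x_-y_+$ are distinct, then $x_-y_+$ is
$k$-pop-stacked.
\end{lemma}

\begin{proof}
Take traces $x^0,\dots,x^k=x$ and $y^0,\dots,y^k=y$. In both, number the
positions so that the cut lies between $0$ and $1$. The markers then occupy
positions $1-8k,\dots,8k$.

In Lemma~\ref{lem:force}, the preimage contains the factor
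$l_3r_4l_4r_5\cdots l_{g-2}r_{g-1}$. This again satisfies the hypothesis of
that lemma. It starts five positions later than the original factor and ends
three positions earlier. We may therefore apply the lemma $k$ times, and the
factors so obtained all cover the window $W=\{-k,\dots,k+1\}$. We conclude two
things.
\begin{enumerate}
\item[(i)] In each row, the entries in $W$ are alternately low and high, in the
  same way in both traces.
\item[(ii)] In rows $0,\dots,k-1$, the blocks meeting $W$ have size $2$ and
  occupy the same positions in both traces.
\end{enumerate}

Form a new plan from these common blocks, the blocks of the first trace to
their left, and the blocks of the second trace to their right. Put
$w^k=x_-y_+$. Obtain $w^{k-1},\dots,w^0$ in turn by reversing the factors
prescribed by the new plan.

By (ii) and induction on $s$, the entries of $x_-$ lie in positions at most $s$
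in row $k-s$ of the first trace. So they only ever belong to blocks that were
kept in the new plan, and they have the same positions in $w^{k-s}$ as in
$x^{k-s}$. Likewise the entries of $y_+$ lie in positions at least $1-s$, and
have the same positions in $w^{k-s}$ as in $y^{k-s}$.

Consequently each row $w^s$ agrees with $x^s$ in positions $i\leq-k$, with
$y^s$ in positions $i\geq k+1$, and with at least one of them in every other
position. Together with (i), this shows that any two adjacent entries of $w^s$
compare as the new plan prescribes, for $s<k$. Hence $P(w^s)=w^{s+1}$.
\end{proof}

To show that markers are common, we need a way to create them. A \emph{plug} is
a marker preceded and followed by $2k$ further pairs, each consisting of a low
entry and then a high entry. A plug has length $24k$.

In a doubly infinite alternation of low and high entries, $P$ moves every low
entry one step left and every high entry one step right. Locality thus gives
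the following. If a tame sequence $y$ contains a plug, then $P^{k-1}(y)$
contains a marker starting at the $(3k+2)$nd position of that plug. We say that
this marker is \emph{planted}.

\begin{proposition}\label{prop:pattern}
Let $b_n$ be the volume of the set of $k$-pop-stacked sequences in $(0,1)^n$
with at most two markers. Then $\limsup_n b_n^{1/n}<\mu_k$.
\end{proposition}

\begin{proof}
For each such sequence $x$, choose a pop-stacked $y$ with $P^{k-1}(y)=x$, by a
rule that depends only on the relative order of the entries of $x$. By
Lemma~\ref{lem:good}, those $x$ for which $y$ has fewer than $cn$ good descents
have volume at most $4^{-n}$. Since $1/4<\lambda\leq\mu_k$, we may discard
them. Let $X_n$ be the set that remains.

Put $c'=c/(11k)$. For $x\in X_n$, select $\lceil c'n\rceil$ good descents of
$y$, greedily from the left, that are pairwise more than $10k$ apart. Let
$0<\varepsilon<c'$ and $j=\lfloor\varepsilon n\rfloor$. Choose $j$ of the
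selected descents, insert a plug into each, and call the result $y^*$.

The runs of $y^*$ are the runs of $y$ and the pairs in the plugs. The span of
each such pair contains $[\eta,1-\eta]$, so $y^*$ is pop-stacked by
Lemma~\ref{lem:basic}(b). Thus $x^*=P^{k-1}(y^*)$ is a $k$-pop-stacked sequence
of length $n+24kj$. We bound the number of ways in which a given $x^*$ can
arise.

The \emph{zone} of a plug consists of its positions together with $2k$ further
positions on each side, as far as these exist. The corresponding zone of $x$
consists of those further positions alone. By locality, $x^*$ and $x$ agree
outside their zones. Entries move by at most $2k$ places, and the insertions
are more than $10k$ apart. So each zone of $x^*$ holds exactly the entries of
its plug and of the corresponding zone of $x$. Given $x^*$ and the places of
insertion, there are therefore at most $((28k)!)^j$ possibilities for $x$ and
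the plugs.

The places of insertion are determined by the positions of the planted markers.
A zone meets at most three markers, and a marker of $x^*$ that meets no zone is
a marker of $x$. So $x^*$ has at most $3j+2$ markers, and there are at most
$2^{3j+2}$ possibilities for the places.

Let $w>0$ be the volume of the set of plugs. Our construction permutes the
coordinates of $x$ and the plugs, so
\[
  v_{k,n+24kj}\geq
  \vol(X_n)\binom{\lceil c'n\rceil}{j}\frac{w^j}{2^{3j+2}\,((28k)!)^j}
  \geq\frac{\vol(X_n)}{4\,(K\varepsilon)^{j}},
  \qquad K=\frac{8\,(28k)!}{c'w}.
\]
As $\mu_k\leq1$, it follows that
$\limsup_n\vol(X_n)^{1/n}\leq(K\varepsilon)^{\varepsilon}\mu_k$. This is less
than $\mu_k$ when $\varepsilon<1/K$.
\end{proof}

\section{Renewal}

Take a $k$-pop-stacked sequence with entries in $(0,1)$ and at least one
marker, and cut it at the midpoints of all its markers. Call the first piece a
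\emph{head}, the last piece an \emph{end}, and any other piece a \emph{middle}.
The sets of all heads, middles and ends are Borel, being countable unions of
semialgebraic sets. Let $H(z)$, $M(z)$ and $E(z)$ be the series whose
coefficients of $z^n$ are the volumes of these sets in dimension $n$. Define
$N(z)$ in the same way for the nonempty $k$-pop-stacked sequences with no
marker.

\begin{lemma}\label{lem:renewal}
For $j\geq0$, the $k$-pop-stacked sequences with exactly $j+1$ markers have
volume generating function $HM^jE$. Hence
\begin{equation}\label{eq:renewal}
  \sum_{n\geq1}p_{k,n}\frac{z^n}{n!}=N(z)+\frac{H(z)E(z)}{1-M(z)}.
\end{equation}
The series $H$, $M$ and $E$ are nonzero, and the exponents occurring in $M$
have greatest common divisor $1$.
\end{lemma}

\begin{proof}
Consider a concatenation of a head, $j$ middles and an end, with distinct
entries. Each piece comes from some $k$-pop-stacked sequence. After a small
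perturbation of the other entries of these sequences, we may assume that all
entries involved are distinct. Applying Lemma~\ref{lem:exchange} at each
junction in turn shows that the concatenation is $k$-pop-stacked.

The concatenation has a marker at each junction. Any further marker would be
disjoint from these, and so would lie within one piece, which is impossible.
Thus cutting at the markers recovers the pieces. This proves the first claim
and~\eqref{eq:renewal}.

Let $u$ and $u'$ be plugs and let $s\in(\eta,1-\eta)$. Both $uu'$ and $usu'$
are pop-stacked. Their images under $P^{k-1}$ have planted markers at distance
$24k$ and $24k+1$, respectively, and both families of images have positive
volume. So $H$, $M$ and $E$ are nonzero, and each of $24k$ and $24k+1$ is a sum
of exponents occurring in $M$.
\end{proof}

This leads to our main result for general $k$.

\begin{theorem}\label{thm:asym}
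For every $k\geq1$ there are constants $C_k>0$ and $0<\theta_k<1$ such that
\[
  p_{k,n}=C_k\,\mu_k^n\,n!\,\bigl(1+O(\theta_k^n)\bigr).
\]
\end{theorem}

\begin{proof}
Let $\rho=1/\mu_k$. This is the radius of convergence of the left side
of~\eqref{eq:renewal}, and it is finite by Proposition~\ref{prop:lower}. By
Proposition~\ref{prop:pattern}, the series
\[
  N+HE+HME=\sum_n b_nz^n
\]
has a larger radius of convergence. All coefficients are nonnegative, and $H$,
$M$ and $E$ are nonzero. So each of $N$, $H$, $M$ and $E$ converges in a disc
of radius greater than $\rho$.

If $M(\rho)<1$, then~\eqref{eq:renewal} converges beyond $\rho$. If
$M(\rho)>1$, then it diverges before $\rho$. Hence $M(\rho)=1$, and
$M'(\rho)>0$. Because the exponents of $M$ have greatest common divisor $1$,
the equation $M(z)=1$ has no other solution with $|z|\leq\rho$.

Therefore the only singularity of~\eqref{eq:renewal} in some disc of radius
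greater than $\rho$ is a simple pole at $\rho$. Subtracting its principal part
gives the theorem, with $C_k=H(\rho)E(\rho)/(\rho M'(\rho))$.
\end{proof}

For $k=1$ the closed form identifies both constants.

\begin{corollary}\label{cor:constants}
Let $\rho=\rho_0\approx1.11344$ be as in Corollary~\ref{cor:poles}. Then
\[
  \mu_1=\frac1\rho\approx0.89812,\qquad
  C_1=\frac{8e^\rho-2}{\rho(\rho+2)e^{2\rho}}\approx0.69569 .
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:asym}, the least positive pole of $G$ is $1/\mu_1$, and
$G(z)\sim C_1/(1-\mu_1z)$ there. Compare the coefficients of $(z-\rho)^{-2}$ on
the two sides of~\eqref{eq:riccati}.
\end{proof}

\section{Many passes}

We now show that the streams of Proposition~\ref{prop:lower} give the correct
exponential order as $k$ grows. The idea is that every departure from the
motion of a stream increases a bounded quantity.

Two consecutive blocks $B,B'$ form a \emph{break} if $\max B<\min B'$. The
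\emph{size} of the break is $\min B'-\max B$. Let $g(x)$ be the sum of the
sizes of the breaks of $x$.

\begin{lemma}\label{lem:potential}
Every trace of order $k$ with rows in $(0,1)^n$ satisfies
$\sum_{s<k}g(x^s)\leq n+k$.
\end{lemma}

\begin{proof}
Let
\[
  D(x)=\sum_i\max(x_i-x_{i+1},0),\qquad U(x)=\sum_i\max(x_{i+1}-x_i,0).
\]
Then $U(x)-D(x)=x_n-x_1\leq1$. The ascents of $P(x)$ are those within the
reversed blocks and those at the breaks, so $U(P(x))=D(x)+g(x)$. Hence
$g(x)\leq D(P(x))-D(x)+1$. Sum this over the rows and use $0\leq D\leq n$.
\end{proof}

\begin{lemma}\label{lem:calm}
Let $x^{t-m},\dots,x^{t+m}$ be tame rows of a trace. Call an entry \emph{calm}
if in none of these rows its block is first, last, or part of a break. Then
every factor of $x^t$ that consists of $m$ calm entries is a stream.
\end{lemma}

\begin{proof}
In each row, label the first entry of every block of size at least $2$ by
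$\lR$, and its last entry by $\lL$. Label all other entries by $\lS$. The
letters $\lR$ and $\lL$ alternate. Two adjacent $\lS$-entries are blocks of
size $1$ and form a break. So the labelling of our factor is admissible.

A calm entry keeps its label throughout these rows. Indeed, after its block is
reversed there is a descent on each side of that block, and there are ascents
within it. An $\lR$-entry is then preceded by an ascent and followed by a
descent, so it is again labelled $\lR$. The case of an $\lL$-entry is
symmetric. The middle entry of a block of size $3$ becomes a block of size $1$,
and conversely.

Order the labels by $\lR>\lS>\lL$. Take entries $e,e'$ of the factor such that
$e$ has the greater label. In a pass, $\lR$-entries move right, $\lL$-entries
move left and $\lS$-entries stay. So the position of $e$ minus the position of
$e'$ grows by at least $1$ in each pass. In row $t$ this difference is less
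than $m$ in absolute value. Thus it is negative in row $t-m$ and positive in
row $t+m$. In some row, then, $e$ precedes $e'$ within a block. Hence $e>e'$.
\end{proof}

\begin{lemma}\label{lem:streams}
The volume $\sigma_m$ of the set of streams in $(0,1)^m$ is at most
$6(m+1)^3\lambda^m$.
\end{lemma}

\begin{proof}
There are at most $2\binom{j+1}{s}$ admissible words with $s$ letters $\lS$ and
$j=m-s$ other letters. Put $\delta=s/m$. The streams with one such labelling
have volume
\[
  \frac{\lfloor j/2\rfloor!\,\lceil j/2\rceil!\,s!}{m!}
  =\binom{j}{\lfloor j/2\rfloor}^{-1}\binom{m}{s}^{-1}
  \leq(m+1)^2\,2^{-j}(1-\delta)^j\delta^s .
\]
Here we used twice that the largest term of a binomial distribution is at least
the average term.

Let $\zeta=1/\lambda=2\sqrt2-1$. Since
$\binom{j+1}{s}(\delta\zeta)^s\leq(1+\delta\zeta)^{j+1}$, these words together
contribute at most
\[
  2(m+1)^2\lambda^m(1+\delta\zeta)
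  \left(\frac{(\zeta-\delta\zeta)(1+\delta\zeta)}{2}\right)^{j}.
\]
By the inequality of arithmetic and geometric means, the fraction is at most
$(1+\zeta)^2/8=1$. Also $1+\delta\zeta<3$. Summing over the $m+1$ values of $s$
completes the proof.
\end{proof}

\begin{theorem}\label{thm:limit}
As $k\to\infty$, the constants $\mu_k$ tend to $\lambda=(1+2\sqrt2)/7$.
Moreover, if $k=k(n)\to\infty$ and $k=o(n/\log n)$, then
$p_{k,n}=(\lambda+o(1))^n\,n!$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lower}, the first claim needs only an upper bound. Fix
$m\geq1$ and $0<\varepsilon<1$. Put
\[
  d=4m+5,\qquad \varepsilon'=\frac{\varepsilon}{36m(2m+1)},
\]
and choose $\xi>0$ so small that $(2d\xi)^{\varepsilon'}\leq1/4$. Call an entry
of a sequence \emph{crowded} if it is within $\xi$ of one of the $d$ preceding
entries.

We define two subsets of $(0,1)^n$. Let $Y_1$ consist of the sequences with at
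least $\varepsilon'n$ crowded entries. Exposing the entries from left to right
gives
\[
  \vol Y_1\leq2^n(2d\xi)^{\varepsilon'n}\leq2^{-n}.
\]
Next fix $h=\lfloor n/m\rfloor$ disjoint windows, each of $m$ consecutive
positions. Let $Y_2$ consist of the sequences for which at least
$(1-\varepsilon)h$ of these windows hold streams. By independence,
\[
  \vol Y_2\leq2^h\sigma_m^{(1-\varepsilon)h}.
\]

Take $k$ so large that $\gamma=2/\lfloor(k-1)/(2m+1)\rfloor$ satisfies
$6\gamma/\xi\leq\varepsilon/(3m)$. We claim that, for large $n$, every trace of
order $k$ in $(0,1)^n$ has a row in $Y_1\cup Y_2$.

For $n\geq k$, Lemma~\ref{lem:potential} provides rows $x^{t-m},\dots,x^{t+m}$
among $x^1,\dots,x^{k-1}$ whose breaks have total size at most $\gamma n$.
These rows are tame. Suppose that $x^t\notin Y_1$. At most $\gamma n/\xi$ of
the breaks in these rows have size at least $\xi$.

A smaller break $B,B'$ gives two entries, $\max B$ and $\min B'$, that differ
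by less than $\xi$. They are at most $5$ places apart in their row, and hence
at most $d$ places apart in $x^t$. So one of them is crowded in $x^t$. An entry
arises in this way from at most two breaks in each row. There are thus at most
$2(2m+1)\varepsilon'n$ smaller breaks.

A break involves at most $6$ entries, and so do the first and last blocks of a
row together. The number of entries that are not calm is therefore at most
\[
  \frac{6\gamma n}{\xi}+12(2m+1)\varepsilon'n+6(2m+1)
  \leq\frac{2\varepsilon n}{3m}+6(2m+1)\leq\varepsilon h
\]
for large $n$. By Lemma~\ref{lem:calm} we have $x^t\in Y_2$, which proves the
claim.

It follows that every $k$-pop-stacked sequence in $(0,1)^n$ lies in
$P^{k-t}(Y_1\cup Y_2)$ for some $1\leq t<k$. Since $P$ does not increase
volume, $v_{k,n}\leq k\,(\vol Y_1+\vol Y_2)$. Hence, for all large $k$,
\[
  \mu_k\leq\max\Bigl\{\tfrac12,\ \bigl(2\sigma_m^{1-\varepsilon}\bigr)^{1/m}\Bigr\}.
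\]
Let $\varepsilon\to0$ and then $m\to\infty$. Lemma~\ref{lem:streams} gives
$\lim_k\mu_k\leq\lambda$.

For the second claim, the upper bound follows from the first because $p_{k,n}$
is weakly decreasing in $k$. The lower bound is Proposition~\ref{prop:lower},
since $(8k)!=e^{o(n)}$.
\end{proof}

We have a closed formula only for $k=1$. Equation~\eqref{eq:split} separates
the two endpoints of a run, and we do not see a similar separation for two
passes. It would be interesting to identify $\mu_2$, and to decide whether the
generating function fails to be D-finite for every $k$. Our proof of
Theorem~\ref{thm:limit} also leaves the true order of $\mu_k-\lambda$
undetermined. Finally, the question in~\cite{cg} of a closed formula for the
permutations \emph{sorted} by $k$ passes is not answered here.

\begin{thebibliography}{99}

\bibitem{abbhl} A. Asinowski, C. Banderier, S. Billey, B. Hackl and
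S. Linusson. Pop-stack sorting and its image: permutations with overlapping
runs. \emph{Acta Math. Univ. Comenian.} 88 (2019), 395--402.

\bibitem{abh} A. Asinowski, C. Banderier and B. Hackl. Flip-sort and
combinatorial aspects of pop-stack sorting. \emph{Discrete Math. Theor. Comput.
Sci.} 22(2) (2021), \#4.

\bibitem{an} D. Avis and M. Newborn. On pop-stacks in series. \emph{Utilitas
Math.} 19 (1981), 129--140.

\bibitem{bm} M. Bousquet-Mélou. Sorted and/or sortable permutations.
\emph{Discrete Math.} 225 (2000), 25--50.

\bibitem{cg} A. Claesson and B. Á. Guðmundsson. Enumerating permutations
sortable by $k$ passes through a pop-stack. \emph{Adv. in Appl. Math.} 108
(2019), 79--96.

\bibitem{cgp} A. Claesson, B. Á. Guðmundsson and J. Pantone. Counting
pop-stacked permutations in polynomial time. \emph{Exp. Math.} 32 (2023).
arXiv:1908.08910.

\bibitem{dw} C. Defant and N. Williams. Semidistrim lattices. \emph{Forum Math.
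Sigma} 11 (2023).

\bibitem{ekp} R. Ehrenborg, S. Kitaev and P. Perry. A spectral approach to
consecutive pattern-avoiding permutations. \emph{J. Comb.} 2 (2011), 305--353.

\bibitem{eg} M. Elder and Y. K. Goh. $k$-pop stack sortable permutations and
$2$-avoidance. \emph{Electron. J. Combin.} 28 (2021). arXiv:1911.03104.

\bibitem{fs} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}.
Cambridge University Press, 2009.

\bibitem{kesten} H. Kesten. On the number of self-avoiding walks. \emph{J.
Math. Phys.} 4 (1963), 960--969.

\bibitem{knuth} D. E. Knuth. \emph{The Art of Computer Programming, Volume 1}.
Addison-Wesley, 1968.

\bibitem{lm} D. Lind and B. Marcus. \emph{An Introduction to Symbolic Dynamics
and Coding}. Cambridge University Press, 1995.

\bibitem{ps} L. Pudwell and R. Smith. Two-stack-sorting with pop stacks.
\emph{Australas. J. Combin.} 74 (2019), 179--195.

\bibitem{ungar} P. Ungar. $2N$ noncollinear points determine at least $2N$
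directions. \emph{J. Combin. Theory Ser. A} 33 (1982), 343--347.

\bibitem{west} J. West. \emph{Permutations with forbidden subsequences and
stack-sortable permutations}. PhD thesis, MIT, 1990.

\end{thebibliography}

\end{document}
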